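\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\def\Lin{\mathcal{L}}
\def\Pl{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\DG{\mathrm{DG}}
\def\k{\kappa}
\def\eq{\approx}
\def\jump#1{\llbracket #1 \rrbracket}
\DeclareMathOperator{\cond}{cond}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title[Uniform preconditioners for $hp$-DG methods in three dimensions]{Uniform preconditioners for $hp$ discontinuous Galerkin methods in three dimensions, with a sharp threshold in the mesh irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study subspace correction preconditioners for interior penalty discontinuous Galerkin (DG) methods on hexahedral meshes with hanging nodes and variable polynomial degree.
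On 1-irregular meshes with locally comparable degrees, in any dimension, we prove that vertex patches together with a multilevel lowest-order correction give a condition number bounded independently of the mesh sizes, the degrees, and the penalty parameter.
The conforming $hp$ method is included as the case of infinite penalty.
In three dimensions, applying the preconditioner has the same complexity as sum-factorized operator evaluation.
We then show that the restriction on the mesh cannot be relaxed by a single level.
On 2-irregular octree meshes with degrees one and two, no decomposition into small local subspaces and a small coarse space is uniform in the penalty, even if the conforming problem is solved exactly.
Moreover, on such meshes with $\mathcal{O}(n^2)$ unknowns, one application of any penalty-uniform preconditioner solves an arbitrary dense $n\times n$ zero-one linear system to any prescribed accuracy.
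\end{abstract}

\maketitle

\section{Introduction}

Discontinuous Galerkin methods are a natural setting for $hp$-adaptivity, since neighboring elements need not have the same size or the same degree.
The price is a linear system whose conditioning deteriorates with the mesh size $h$, the degree $p$, and the penalty parameter $\eta$.
Pazner and Kolev \cite{PK} sought a preconditioner that is insensitive to all three, for meshes of any irregularity.
Their analysis concerns quasi-uniform meshes in two dimensions, with a bounded ratio of neighboring degrees.
It combines edge blocks, whose size is not bounded a priori, with a uniform solver for the conforming subspace, which is taken as a hypothesis.
The three-dimensional case is the one in which iterative solvers matter most, and it is also substantially different.
A hanging face carries five independent degrees, and the constraints it imposes couple its edges to each other.

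In this work we show that, in three dimensions, the answer depends on the level of irregularity, and we locate the threshold.
On 1-irregular meshes we prove a bound that is uniform in $h$, $p$ and $\eta$, including the conforming limit $\eta=\infty$ (Theorem~\ref{thm:main}).
The meshes may be strongly graded, the patches contain a bounded number of elements, and no auxiliary solver is assumed.
The main tool is a partition of unity made of operators rather than functions, which preserves the degree on every element and commutes with the jump on every interface.
On 2-irregular meshes we prove that local subspace corrections cannot be uniform (Theorem~\ref{thm:local}), and that a penalty-uniform preconditioner of any kind is as hard to obtain as the solution of a dense linear system (Theorem~\ref{thm:dense}).
Both obstructions occur with degrees one and two only.

Vertex patch methods for the $p$-version go back to Pavarino \cite{Pavarino}; see \cite{SMPZ} for simplices.
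Uniform DG preconditioners on conforming meshes were obtained in \cite{ASVZ,BCCD}, and on meshes with hanging nodes and bounded degree in \cite{BCD}.
The closest results to Theorem~\ref{thm:main} are those of Li and Zheng.
On conforming cubical meshes they prove uniform decompositions for arbitrary degrees \cite{LZconf}.
On 1-irregular meshes with locally comparable degrees they prove uniform bounds in two dimensions \cite{LZirr}.
In three dimensions their conforming bound loses a factor $(1+\log p_{\max})^3$, and their DG bound is restricted to uniform degree.
Theorem~\ref{thm:main} removes both the loss and the restriction.
(They also treat quasi-monotone coefficient jumps, which we do not consider.)
Averaging over dilations as a way of preserving degrees is taken from the bubble transform \cite{FW} and from \cite{LZconf}, and the way we combine two levels is modeled on truncated hierarchical splines \cite{THB}.
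For the negative results, the starting point is that an element of low degree can constrain a line inside a face which it does not touch.
This appears in recent work of Qin \cite{Qin}, who removes such constraints by Gaussian elimination.
We show that they can express any linear system.
Reductions of this type are known for other structured matrices \cite{KZ,DKPZ}.

Section~\ref{sec:disc} describes the meshes and the discretization.
Section~\ref{sec:decomp} constructs the partition of unity and analyzes the preconditioner and its cost.
Section~\ref{sec:two} treats 2-irregular meshes, and Section~\ref{sec:concl} lists what remains open.

\section{Discontinuous Galerkin discretization}
\label{sec:disc}

We consider the Poisson equation with homogeneous Dirichlet conditions on a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$.
Let $\G_0$ be a conforming mesh of $\Omega$ by closed cells, each the image of $[-1,1]^d$ under a smooth diffeomorphism.
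Conforming means that two intersecting cells meet in a common face of some dimension, on which their parametrizations differ by a symmetry of the cube.
Splitting every cell $\ell$ times into $2^d$ children gives a conforming mesh $\G_\ell$, whose members are the \emph{cells of level} $\ell$.
We describe a cell in the reference coordinates of its ancestor in $\G_0$, where it is a box $\k=I_1\times\dots\times I_d$.
Its parent is written $\k^*=I_1^*\times\dots\times I_d^*$.

A \emph{mesh} $\T$ is a finite partition of $\Omega$ into cells of arbitrary levels, called \emph{elements}.
We write $\ell(\k)$ for the level and $h_\k=2^{-\ell(\k)}$.
Two elements \emph{touch} if they intersect.
The mesh is \emph{$m$-irregular} if the levels of two elements differ by at most $m$ whenever their intersection contains more than one point.
For $m=1$ this is the usual 2:1 balance across faces and edges.

Each element has a degree $p_\k\ge1$, and $\rho$ denotes the largest ratio between the degrees of two touching elements.
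Let $\Q_p(\k)$ be the polynomials of degree at most $p$ in each reference coordinate, and set
\[
 V_h=\{v: v|_\k\in\Q_{p_\k}(\k)\text{ for all }\k\in\T\},\qquad V_C=V_h\cap H^1_0(\Omega).
\]
Let $V_0\subset V_C$ consist of the functions that lie in $\Q_1(\k)$ on every element.
The set $\Gamma$ of \emph{interfaces} consists of the $(d-1)$-dimensional intersections of two elements and the element faces on $\partial\Omega$.
For $f\in\Gamma$, let $h_f$ be the smaller size and $p_f$ the larger degree of the adjacent elements, and let $\sigma_f=\eta p_f^2/h_f$.
With the usual jump $\jump{\cdot}$ and average $\{\cdot\}$, taking the trace itself on $\partial\Omega$, the symmetric interior penalty form is \cite{ABCM}
\[
 \A(u,v)=\int_\Omega\nabla_hu\cdot\nabla_hv\,dx
 +\sum_{f\in\Gamma}\int_f\big(\sigma_f\jump u\cdot\jump v-\{\nabla_hu\}\cdot\jump v-\{\nabla_hv\}\cdot\jump u\big)\,ds .
\]
For finite $\eta$ the discrete space is $V=V_h$.
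We also allow $\eta=\infty$, by which we mean $V=V_C$ with all interface terms omitted.
The operator induced by $\A$ is $A:V\to V'$.

\begin{rem}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\G_0$ (hence on $d$) and on $\rho$.
The symbols $\gtrsim$ and $\eq$ are used accordingly.
\end{rem}

\subsection{DG norms and estimates}

We use the norms
\[
 \|v\|_\DG^2=\|\nabla_hv\|_0^2+\sum_{f\in\Gamma}\sigma_f\|\jump v\|_{0,f}^2,
 \qquad
 \|v\|_{1,\k}^2=\|\nabla v\|_{0,\k}^2+h_\k^{-2}\|v\|_{0,\k}^2 .
\]
By the polynomial trace inequality $\|\nabla v\|_{0,\partial\k}^2\lesssim p_\k^2h_\k^{-1}\|\nabla v\|_{0,\k}^2$ \cite{Schwab}, the terms of $\A(v,v)$ that contain averages are at most $C\eta^{-1/2}\|v\|_\DG^2$.
Hence there is $\eta_0\ge1$, depending only on $\G_0$, such that
\begin{equation}\label{eq:norm}
 \A(v,v)\eq\|v\|_\DG^2\qquad\text{for all } v\in V,\quad \eta_0\le\eta\le\infty .
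\end{equation}
We assume $\eta\ge\eta_0$ throughout.

\subsection{One-irregular meshes}

The elements containing a given point are bounded in number, and they are connected to each other through interfaces containing that point.
If the point is on $\partial\Omega$, it also lies in a boundary interface.
On a 1-irregular mesh it follows that touching elements have comparable sizes, and that each element touches a bounded number of others.

An edge of a cell of level $\ell$ is \emph{constrained} if it is contained in an element of level less than $\ell$.
A vertex of an element is \emph{hanging} if it lies in another element without being one of its vertices, and \emph{regular} otherwise.

\begin{lem}\label{lem:geom}
Let $\T$ be 1-irregular, and let $y$ be a vertex of $\k\in\T$.
\begin{enumerate}
\item[(a)] A cell that strictly contains an element has no constrained edge.
\item[(b)] If $y$ lies in an element of level less than $\ell(\k)$, and $y_i$ is the midpoint of $I_i^*$, then both edges of $\G_{\ell(\k)}$ that leave $y$ in direction $i$ are constrained.
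\item[(c)] If $y$ is hanging, then it is the center of a common face $E$ of $\k^*$ and of an element $\k'$ of level $\ell(\k)-1$. The vertices of $E$ are regular.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Each edge of such a cell, of level $\ell$, shares a segment with an element of level at least $\ell+1$.
It therefore cannot lie in an element of level less than $\ell$.

(b) The coarser element contains a cell of level $\ell(\k)-1$ that contains $y$.
This cell meets $\k^*$ in a common face, so it contains the smallest face of $\k^*$ containing $y$.
Both edges lie in that face.

(c) The point $y$ is interior to a face $E$, of dimension at least one, of a coarser element $\k'$.
The set $\k\cap E$ has the same dimension as $E$, so $\ell(\k')=\ell(\k)-1$.
Thus $E$ is a face of $\k^*$ with center $y$.
The argument also shows that all elements having a given hanging point as a vertex are of the same level.
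A vertex of $E$ is a vertex of $\k'$ and of a finer element inside $\k^*$, so it is regular.
\end{proof}

By (c), a function in $V_0$ can be given arbitrary values at the regular vertices inside $\Omega$.
Its value at a hanging vertex is the mean of its values at the vertices of $E$.

\section{Preconditioning and space decomposition}
\label{sec:decomp}

Throughout this section $\T$ is 1-irregular.

\subsection{Parallel subspace corrections}

Let $V=\sum_iW_i$, and let $a_i$ be an inner product on $W_i$.
For $r\in V'$, define $Br=\sum_iw_i$, where $w_i\in W_i$ solves $a_i(w_i,v)=r(v)$ for all $v\in W_i$.
We write $\cond(BA)=\lambda_{\max}(BA)/\lambda_{\min}(BA)$, and use the following standard identity \cite{TW,XZ}.

\begin{lem}\label{lem:inf}
For all $u\in V$, $\ \langle B^{-1}u,u\rangle=\min\big\{\sum_ia_i(u_i,u_i): u_i\in W_i,\ \sum_iu_i=u\big\}$.
\end{lem}

Let $\nu$ be a vertex of some element.
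Its \emph{patch} $\omega_\nu$ is the union of the elements $\k$ such that either $\nu$ is a vertex of $\k$, or $\nu$ is a common vertex of $\k^*$ and of an element of level $\ell(\k)-1$ that touches $\k$.
On a conforming mesh this is the vertex star.
Every element of $\omega_\nu$ touches an element containing $\nu$.
A patch therefore has a bounded number of elements, with comparable sizes and degrees, and each element lies in at most $2^{d+1}$ patches.
We set
\[
 V_\nu=\{v\in V: v=0\text{ outside }\omega_\nu\}.
\]

\subsection{A degree-preserving partition of unity}

To be uniform in $\eta$, a splitting must send functions with small jumps to functions with small jumps; compare \cite{LWXZ}.
The usual device is to multiply by a hat function and interpolate back to the original degree.
This does not commute with the jump on a hanging face, where the two sides use different nodes.
We instead modify multiplication by $x$ so that no interpolation is needed.
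Let $\mathbb{P}_n$ be the univariate polynomials of degree at most $n$.

\begin{lem}\label{lem:X}
Let $D=\{n_1,\dots,n_m\}$ be a set of integers $n_j\ge2$, with minimum $n_-$ and maximum $n_+$.
There is a linear map $X$ on univariate polynomials such that:
\begin{enumerate}
\item[(a)] $X\mathbb{P}_n\subset\mathbb{P}_n$ for every $n\in D$;
\item[(b)] $(Xg)(t)=t\,g(t)$ for $t\in\{-1,0,1\}$;
\item[(c)] $X$ exchanges even and odd polynomials;
\item[(d)] for $g\in\mathbb{P}_{n_+}$, $s\in\{0,1\}$, and $I$ equal to $(0,1)$ or $(-1,0)$,
\[
 \|Xg\|_{H^s(I)}\le C(m)\,(n_+/n_-)^2\,\|g\|_{H^s(I)} .
\]
\end{enumerate}
\end{lem}
\begin{proof}
For $n\ge2$, let $(R_ng)(x)=\int_0^1t^{n-1}g(tx)\,dt$, so that $R_nx^k=x^k/(k+n)$.
Minkowski's inequality gives $\|R_ng\|_{L^2(0,1)}\le(n-\frac12)^{-1}\|g\|_{L^2(0,1)}$.
Since $(R_ng)'=R_{n+1}g'$, the same bound holds in $H^1(0,1)$.
With $c_n=4n/(n-1)\le8$, put
\[
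 U_n=1-c_n(1-nR_n)(1-(n+1)R_n).
\]
This operator is bounded on $H^s(0,1)$ by an absolute constant.
It multiplies $x^k$ by
\[
 \alpha_n(k)=1-c_n\frac{k(k-1)}{(k+n)^2},\qquad\text{and}\qquad\alpha_n(n)=0 .
\]
Define
\[
 Y=\sum_{j=1}^mc_{n_j}R_{n_j}^2U_{n_1}\cdots U_{n_{j-1}},
 \qquad
 Xg=xg+x(1-x^2)(Yg)'' .
\]
Property (b) is immediate.
The operator $Y$ multiplies $x^k$ by a number $\gamma(k)$, and a telescoping sum gives
\[
 \beta(k):=k(k-1)\gamma(k)=1-\prod_{j}\alpha_{n_j}(k).
\]
Thus $Xx^k=(1-\beta(k))x^{k+1}+\beta(k)x^{k-1}$, with $\beta(0)=0$ and $\beta(n)=1$ for $n\in D$.
This proves (a) and (c).

For (d), let $w=Yg\in\mathbb{P}_{n_+}$, so that $\|w\|_{H^s(0,1)}\le C(m)n_-^{-2}\|g\|_{H^s(0,1)}$.
Let $b=x(1-x)$.
The Legendre operator $q\mapsto(bq')'$ has norm $n_+(n_++1)$ on $\mathbb{P}_{n_+}$ in $L^2(0,1)$.
Markov's inequality in $L^2(0,1)$ gives $\|q'\|\le Cn_+^2\|q\|$ on the same space \cite{Schwab}.
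Hence
\[
 \|bw''\|=\|(bw')'-b'w'\|\le Cn_+^2\|w\|,\qquad \|(bw'')'\|\le Cn_+^2\|w'\| .
\]
Since $Xg=xg+(1+x)bw''$, this proves (d) on $(0,1)$.
The other half follows from (c).
\end{proof}

Let $X_I$ be $X$ transported to an interval $I$ by the increasing affine map.
Define $H_{I,a}=\frac12(1+X_I)$ if $a$ is the right endpoint of $I$, $H_{I,a}=\frac12(1-X_I)$ if $a$ is the left endpoint, and $H_{I,a}=0$ otherwise.
By (c), these operators do not depend on the orientation of $I$.
They sum to the identity, and by (b),
\begin{equation}\label{eq:hat}
 (H_{I,a}g)(t)=\lambda_{I,a}(t)\,g(t)\qquad\text{at the endpoints and the midpoint $t$ of $I$},
\end{equation}
where $\lambda_{I,a}$ is the affine hat function of the endpoint $a$.

Now let $\k\in\T$, let $y$ be a vertex of $\k$, and let $z$ be a point of its ancestor in $\G_0$.
Define $G^\k_{y,z}=G_1\otimes\dots\otimes G_d$, where
\[
 G_i=\begin{cases}
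 H_{I_i^*,z_i}H_{I_i,y_i},&\text{if the edge of $\k$ at $y$ in direction $i$ is constrained,}\\
 \delta_{y_iz_i}H_{I_i,y_i},&\text{otherwise.}
 \end{cases}
\]
At most $4^d$ of these operators are nonzero.
Let $\pi(y,z)=z$ if $y$ and $z$ lie in a common element of level $\ell(\k)-1$, and $\pi(y,z)=y$ otherwise.
Finally, put
\[
 \Theta^\k_\nu=\sum_{\pi(y,z)=\nu}G^\k_{y,z},\qquad (\Theta_\nu v)|_\k=\Theta^\k_\nu(v|_\k).
\]

\begin{lem}\label{lem:Theta}
Suppose that $m\lesssim1$ and $n_+\lesssim n_-$ in Lemma~\ref{lem:X}.
\begin{enumerate}
\item[(a)] $\sum_\nu\Theta^\k_\nu$ is the identity, and $\Theta_\nu^\k=0$ unless $\k\subset\omega_\nu$.
\item[(b)] If $p_\k\in D$, then $\Theta^\k_\nu$ maps $\Q_{p_\k}(\k)$ into itself, and $\|\Theta^\k_\nu v\|_{1,\k}\lesssim\|v\|_{1,\k}$ on this space.
\item[(c)] Let $v\in V_h$ and $f\in\Gamma$. Suppose that on each element adjacent to $f$, either the degree is in $D$ or $v$ vanishes. Then $\|\jump{\Theta_\nu v}\|_{0,f}\lesssim\|\jump v\|_{0,f}$.
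\end{enumerate}
\end{lem}
\begin{proof}
(a) Summing $G^\k_{y,z}$ over $z$ gives $\bigotimes_iH_{I_i,y_i}$, and summing this over $y$ gives the identity.
If $\pi(y,z)=y$, then $\k\subset\omega_y$.
Suppose that $G^\k_{y,z}\ne0$ and $\pi(y,z)=z\ne y$.
Then $y$ lies in a coarser element.
By Lemma~\ref{lem:geom}(b), $y_i$ is an endpoint of $I_i^*$ in every unconstrained direction $i$.
Hence $z$ is a vertex of $\k^*$.
It is then also a vertex of the element of level $\ell(\k)-1$ that contains $y$ and $z$, so $\k\subset\omega_z$.

(b) The interval $I_i$ is one half of $I_i^*$.
By Lemma~\ref{lem:X}, each $G_i$ therefore preserves $\mathbb{P}_{p_\k}$ and is bounded on it in $L^2(I_i)$ and in the scaled $H^1(I_i)$ norm.
The claim follows by Fubini's theorem.

(c) Let $f$ be the face $\{x_d=t\}$ of $\k$, where $\k$ is an adjacent element of highest level.
By \eqref{eq:hat}, $(G_dg)(t)=\mu\,g(t)$ for a number $\mu$, which is zero unless $y\in f$.
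For $y\in f$ we have $\mu=\delta_{tz_d}$, with one exception:
\begin{equation}\label{eq:exception}
 \text{$t$ is the midpoint of $I_d^*$, and the edge at $y$ in direction $d$ is constrained.}
\end{equation}
In that case $\mu=\frac12$ if $z_d$ is an endpoint of $I_d^*$, and $\mu=0$ otherwise.
The trace of $\Theta^\k_\nu v$ on $f$ is thus obtained from the trace of $v$ by the operator
\[
 \Theta_\nu^{\k,f}=\sum_{\pi(y,z)=\nu}\mu\;G_1\otimes\dots\otimes G_{d-1}.
\]
As in (b), this operator is bounded in $L^2(f)$ on polynomials of degree at most $n_+$ in each variable.
This settles the case $f\subset\partial\Omega$.
Otherwise let $\k'$ be the other adjacent element, which has its own trace operator defined in the same way.
It suffices to show that the two operators are the same map on polynomials.
The jump of $\Theta_\nu v$ is then the image of the jump of $v$ under $\Theta^{\k,f}_\nu$.

Suppose first that $\ell(\k')=\ell(\k)$.
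The two elements share the vertices and edges of $f$.
Their tangential intervals, and the parents of these intervals, correspond up to orientation and ordering.
The factors $G_1,\dots,G_{d-1}$ and the map $\pi$ therefore agree.
If the elements are not siblings, then \eqref{eq:exception} occurs on neither side.
If they are siblings, then by Lemma~\ref{lem:geom}(b) it occurs for the same vertices $y$ on both sides.
So the numbers $\mu$ agree as well.

Suppose next that $\ell(\k')=\ell(\k)-1$, and let $F\supset f$ be the common face of $\k'$ and $\k^*$.
On the side of $\k$, all edges of $f$ are constrained and $t$ is an endpoint of $I_d^*$.
So only vertices $z$ of $F$ contribute, and $\pi(y,z)=z$ because $y,z\in\k'$.
Summing over $y$ gives
\begin{equation}\label{eq:master}
 \Theta_\nu^{\k,f}=H_{I_1^*,\nu_1}\otimes\dots\otimes H_{I_{d-1}^*,\nu_{d-1}}\quad\text{if $\nu$ is a vertex of $F$},
\end{equation}
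and zero otherwise.
On the side of $\k'$, the edges of $F$ are edges of $\k^*$, so they are unconstrained by Lemma~\ref{lem:geom}(a).
The exception \eqref{eq:exception} cannot occur for $\k'$ either.
If it did, $\k^*$ would be a sibling of $\k'$ and would have a constrained edge, by Lemma~\ref{lem:geom}(b).
Hence only the terms with $z=y$ a vertex of $F$ contribute, and these give \eqref{eq:master} again.
\end{proof}

A single set $D$ cannot serve the whole mesh, since the degrees are only locally comparable.
However, $\Theta_\nu$ acts on each element separately, so we can use different sets one after another.
Let $V_h^\circ$ consist of the functions in $V_h$ that vanish on all elements of degree one.

\begin{prop}\label{prop:pu}
Every $w\in V_h^\circ$ can be written as $w=\sum_\nu w_\nu$, where $w_\nu\in V_h^\circ$ vanishes outside $\omega_\nu$, and
\[
 \|w_\nu\|_{1,\k}\lesssim\|w\|_{1,\k}\quad\text{for all $\k\in\T$},\qquad
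 \|\jump{w_\nu}\|_{0,f}\lesssim\|\jump w\|_{0,f}\quad\text{for all $f\in\Gamma$}.
\]
\end{prop}
\begin{proof}
Enumerate the elements of degree at least two as $\k_1,\dots,\k_M$.
Let $N_j=\{\nu:\k_j\subset\omega_\nu\}$.
Let $D_j$ be the set of degrees, other than one, of the elements that touch a patch $\omega_\nu$ with $\nu\in N_j$.
This set satisfies the hypothesis of Lemma~\ref{lem:Theta}.
Let $\Theta^j_\nu$ be the corresponding operators.
For $\nu\in N_j$ they map $V_h^\circ$ into itself, and they satisfy the bounds (b) and (c) of that lemma on every element and every interface.
Define
\[
 w^0=w,\qquad w^j=w^{j-1}-\sum_{\nu\in N_j}\Theta^j_\nu w^{j-1}.
\]
By Lemma~\ref{lem:Theta}(a), $w^j$ vanishes on $\k_j$.
It also vanishes on every element on which $w^{j-1}$ vanishes.
Hence $w^M=0$, and $w=\sum_\nu w_\nu$ with
\[
 w_\nu=\sum_{j:\,\nu\in N_j}\Theta^j_\nu w^{j-1}.
\]
A given element is modified in a bounded number of steps, and each step increases the norm on that element by at most a constant factor.
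The same is true of the jump on a given interface.
So $\|w^j\|_{1,\k}\lesssim\|w\|_{1,\k}$ and $\|\jump{w^j}\|_{0,f}\lesssim\|\jump w\|_{0,f}$ for all $j$.
The sum defining $w_\nu$ has a bounded number of terms, and the result follows.
\end{proof}

\subsection{The coarse space}

The coarse function must remove the lower-order term in $\|\cdot\|_{1,\k}$.
It must also account for the elements of degree one, which Proposition~\ref{prop:pu} excludes.
Let $\Gamma(\k)$ be the set of interfaces that meet an element touching $\k$.

\begin{lem}\label{lem:coarse}
For every $u\in V_h$ there is $u_0\in V_0$ such that
\begin{equation}\label{eq:coarse1}
 \sum_\k\|u-u_0\|_{1,\k}^2\lesssim\|\nabla_hu\|_0^2+\sum_{f\in\Gamma}h_f^{-1}\|\jump u\|_{0,f}^2,
\end{equation}
and such that, on every element with $p_\k=1$,
\begin{equation}\label{eq:coarse2}
 \|u-u_0\|_{L^\infty(\k)}\lesssim J_\k:=h_\k^{-(d-1)/2}\sum_{f\in\Gamma(\k)}\|\jump u\|_{0,f}.
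\end{equation}
\end{lem}
\begin{proof}
Let $m_\k$ be the mean of $u$ on $\k$.
For each regular vertex $\nu\in\Omega$, choose an element $\k_\nu$ containing it.
Set $u_0(\nu)=u|_{\k_\nu}(\nu)$ if $p_{\k_\nu}\le\rho^2$, and $u_0(\nu)=m_{\k_\nu}$ otherwise.
In the first case the degree is bounded, so in both cases
$|u_0(\nu)-m_{\k_\nu}|^2\lesssim h_{\k_\nu}^{2-d}\|\nabla u\|_{0,\k_\nu}^2$.
If $\k$ and $\k'$ share an interface $f$, the trace and Poincar\'e inequalities give
\[
 h_f^{d-2}|m_\k-m_{\k'}|^2\lesssim\|\nabla_hu\|_{0,\k\cup\k'}^2+h_f^{-1}\|\jump u\|_{0,f}^2 .
\]
The same holds on a boundary interface, with $m_{\k'}=0$.
The values of $u_0$ on $\k$ are convex combinations of its values at regular vertices of elements touching $\k$.
Chaining these inequalities over $\Gamma(\k)$, we bound $h_\k^{d-2}\|u_0-m_\k\|_{L^\infty(\k)}^2$ by the terms on the right of \eqref{eq:coarse1} that belong to $\Gamma(\k)$ and its adjacent elements.
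An inverse inequality for $u_0-m_\k$, Poincar\'e's inequality for $u-m_\k$, and summation over $\k$ give \eqref{eq:coarse1}.

Now let $p_\k=1$.
All elements adjacent to $\Gamma(\k)$ have degree at most $\rho^2$, so the jumps on $\Gamma(\k)$ are pointwise $\mathcal{O}(J_\k)$.
Consider a point of an element touching $\k$.
The values of $u$ at this point from any two elements differ by $\mathcal{O}(J_\k)$, and they are themselves $\mathcal{O}(J_\k)$ if the point is on $\partial\Omega$.
Thus $u_0(y)=u|_\k(y)+\mathcal{O}(J_\k)$ at each regular vertex $y$ of $\k$.

If $y$ is hanging, take $E$ and $\k'$ from Lemma~\ref{lem:geom}(c), and let $q$ be the multilinear continuation of $u|_\k$ to $\k^*$.
On $E$, the difference $u|_{\k'}-q$ is a polynomial of bounded degree.
It is $\mathcal{O}(J_\k)$ on $\k\cap E$, and hence on all of $E$.
So $u_0=q+\mathcal{O}(J_\k)$ at the vertices of $E$.
Taking the mean gives $u_0(y)=q(y)+\mathcal{O}(J_\k)$.
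Since $u-u_0$ is multilinear on $\k$, \eqref{eq:coarse2} follows.
\end{proof}

On $V_0$ we use the local form of the BPX method \cite{BPX,DK}; we include the standard argument.
Let $S_\ell\subset H^1_0(\Omega)$ be the continuous multilinear space on $\G_\ell$, with nodal basis $\varphi^\ell_z$ and $L^2$ projection $Q_\ell$.
We use the classical estimates \cite{DK,Oswald}
\begin{equation}\label{eq:bpx}
 \sum_{\ell\ge0}4^\ell\|v-Q_\ell v\|_0^2\lesssim\|\nabla v\|_0^2,
 \qquad
 \Big\|\nabla\sum_\ell v_\ell\Big\|_0^2\lesssim\sum_\ell4^\ell\|v_\ell\|_0^2,
\end{equation}
valid for $v\in H^1_0(\Omega)$ and $v_\ell\in S_\ell$.
Let $Z_\ell$ be the set of vertices of $\G_\ell$ inside $\Omega$ that lie in no element of level less than $\ell$.
For $z\in Z_\ell$ we have $\varphi^\ell_z\in V_0$.

\begin{lem}\label{lem:bpx}
For all $v\in V_0$,
\[
 \|\nabla v\|_0^2\eq\min\Big\{\sum_\ell\sum_{z\in Z_\ell}2^{(2-d)\ell}c_{\ell,z}^2:\ v=\sum_\ell\sum_{z\in Z_\ell}c_{\ell,z}\varphi^\ell_z\Big\}.
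\]
\end{lem}
\begin{proof}
The bound $\lesssim$ follows from the second estimate in \eqref{eq:bpx} and the $L^2$ stability of the nodal bases.
For the converse, define $v_\ell\in S_\ell$ by $v_\ell(z)=v(z)$ if $z$ lies in an element of level at most $\ell$, and $v_\ell(z)=(Q_\ell v)(z)$ otherwise.
Put $v_{-1}=0$.
In the first case $v-Q_\ell v$ is multilinear on a cell of level $\ell$ at $z$, so $\|v-v_\ell\|_0\lesssim\|v-Q_\ell v\|_0$.
Also $v_\ell=v$ on all elements of level at most $\ell$.
Hence $v=\sum_\ell(v_\ell-v_{\ell-1})$ is a finite sum, and $v_\ell-v_{\ell-1}$ vanishes at the vertices of $\G_\ell$ outside $Z_\ell$.
Take $c_{\ell,z}=(v_\ell-v_{\ell-1})(z)$ and apply the first estimate in \eqref{eq:bpx}.
\end{proof}

\subsection{Preconditioning}

For each $\nu$, let $a_\nu$ be an inner product on $V_\nu$ with $a_\nu(v,v)\eq\A(v,v)$, for instance $\A$ itself.
Let $A_\nu$ be the induced operator.
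The preconditioner is
\begin{equation}\label{eq:B}
 Br=\sum_\ell\sum_{z\in Z_\ell}2^{(d-2)\ell}\,r(\varphi^\ell_z)\,\varphi^\ell_z+\sum_\nu A_\nu^{-1}(r|_{V_\nu}).
\end{equation}

\begin{thm}\label{thm:main}
Let $d\ge2$, let $\T$ be 1-irregular, and let $\eta_0\le\eta\le\infty$.
Then
\[
 \cond(BA)\lesssim1 .
\]
The constant depends only on the initial mesh and on $\rho$.
It does not depend on the element sizes, the number of levels, the degrees, or $\eta$.
\end{thm}
\begin{proof}
By \eqref{eq:norm} and Lemmas~\ref{lem:inf} and~\ref{lem:bpx}, we must show that for $u\in V$,
\[
 \|u\|_\DG^2\eq\min\Big\{\|\nabla u_0\|_0^2+\sum_\nu\|u_\nu\|_\DG^2:\ u=u_0+\sum_\nu u_\nu,\ u_0\in V_0,\ u_\nu\in V_\nu\Big\}.
\]
The bound $\lesssim$ holds because each element and each interface meets a bounded number of patches.

For the converse, take $u_0$ from Lemma~\ref{lem:coarse}.
By \eqref{eq:coarse1}, $\|\nabla u_0\|_0\lesssim\|u\|_\DG$.
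For each element of degree one, let $u_\k$ be equal to $u-u_0$ on $\k$ and zero elsewhere.
If $\eta=\infty$, then $u_\k=0$ by \eqref{eq:coarse2}.
If $\eta<\infty$, the degrees near $\k$ are bounded, and \eqref{eq:coarse2} gives
\[
 \|u_\k\|_\DG^2\lesssim\eta\,h_\k^{d-2}J_\k^2\lesssim\sum_{f\in\Gamma(\k)}\sigma_f\|\jump u\|_{0,f}^2 .
\]
We assign $u_\k$ to the patch of one of the vertices of $\k$.
The remainder $w=u-u_0-\sum_{p_\k=1}u_\k$ lies in $V_h^\circ\cap V$.
Since $u_0$ has no jumps, the last estimate and \eqref{eq:coarse1} give
\[
 \sum_\k\|w\|_{1,\k}^2+\sum_f\sigma_f\|\jump w\|_{0,f}^2\lesssim\|u\|_\DG^2 .
\]
Now split $w=\sum_\nu w_\nu$ by Proposition~\ref{prop:pu}.
If $\eta=\infty$, then $w$ has no jumps, and so neither does $w_\nu$.
Thus $w_\nu\in V_\nu$ in all cases.
The local bounds of the proposition and the bounded overlap give $\sum_\nu\|w_\nu\|_\DG^2\lesssim\|u\|_\DG^2$.
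\end{proof}

\begin{rem}
Proposition~\ref{prop:pu} controls each interface separately.
If all degrees are at least two, the same proof therefore allows a different penalty $\eta_f\in[\eta_0,\infty]$ on every interface, where $\eta_f=\infty$ imposes a zero jump.
The theorem also holds for any other symmetric DG form that satisfies \eqref{eq:norm}.
\end{rem}

\subsection{Cost}

The operators $\Theta_\nu$ appear only in the analysis.
Applying $B$ requires patch solves and one pass up and down the refinement tree.

\begin{prop}\label{prop:cost}
Let $d\in\{2,3\}$.
The forms $a_\nu$ can be chosen so that $B$ is set up in $\mathcal{O}(\sum_\k p_\k^{2d})$ arithmetic operations and applied in $\mathcal{O}(\sum_\k p_\k^{d+1})$ operations, independently of $\eta$.
\end{prop}
\begin{proof}
Let $a_\nu$ be the inner product of $\|\cdot\|_\DG$, with all gradients and integrals taken in reference coordinates.
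Let $p$ be the largest degree in the patch.
Functions that vanish on the boundary of an element do not enter the jump terms.
They can be eliminated element by element, and each such elimination costs $\mathcal{O}(p^{d+1})$ operations per right-hand side by fast diagonalization \cite{LRT}.
There remain $\mathcal{O}(p^{d-1})$ unknowns, subject to linear constraints if $\eta=\infty$.
Their dense solution operator is formed in $\mathcal{O}(p^{2d}+p^{3d-3})$ operations and applied in $\mathcal{O}(p^{2d-2})$ operations.
For $d\le3$ these are within the stated bounds.

The numbers $r(\varphi^\ell_z)$ are computed by passing multilinear moments from children to parents.
The first sum in \eqref{eq:B} is then evaluated by passing multilinear polynomials from parents to children.
The tree has at most $2\,\#\T$ cells, and each costs $\mathcal{O}(1)$ operations.
\end{proof}

In particular, for bounded degrees both setup and application are linear in the number of unknowns.

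\section{Two-irregular meshes}
\label{sec:two}

We now take $d=3$ and let $\G_0$ consist of one cube.
We dilate it to $\Omega=(0,L)^3$, where $L\ge32$ is a power of two, and let $h_\k$ be the side length.
This only multiplies $\A$ by a constant.
All constants in this section are absolute.

\subsection{Constraints generated by hanging faces}

Divide the slab $S=[0,L]^2\times[0,16]$ into unit cubes.
Above it, divide each layer $2^s\le x_3\le2^{s+1}$ into elements of side $2^{s-3}$ and degree one.
A unit cube is \emph{even} if the coordinates of its lowest corner have an even sum.
Choose two disjoint sets $\Lin$ and $\Pl$ of unit cubes, where $\Lin$ contains all those that touch $\partial S$.
The mesh in $S$ is defined as follows.
\begin{itemize}
\item A cube in $\Lin$ is an element of degree one.
\item An even cube outside $\Lin\cup\Pl$ is \emph{split}.
In local coordinates $[-1,1]^3$ it is divided into eight children, and the two children $\pm[0,1]^3$ are divided again.
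The two elements $\pm[0,\frac12]^3$ have degree one, and the others have degree two.
\item Every other cube is an element of degree two.
\end{itemize}
This mesh is 2-irregular, $\rho\le2$, and $N=\dim V_h\eq L^2$.
No two split cubes share a face.

Let $e$ be an edge of the unit lattice in $S$, running from $y$ to $y'$ in a positive coordinate direction.
Fix an unsplit unit cube $\k\supset e$, and for $v\in V_h$ define
\[
 a_e(v)=v|_\k\big(\tfrac12(y+y')\big)-\tfrac12\big(v|_\k(y)+v|_\k(y')\big),
 \qquad c_e(v)=(-1)^{y_1+y_2+y_3}a_e(v).
\]
For a function $c$ on lattice edges, let $(\delta c)_F$ be its circulation around the oriented unit square $F$.
For a function $\phi$ on lattice points, let $(\delta\phi)_e=\phi(y')-\phi(y)$.
If $e_1,e_2$ and $e_3,e_4$ are the two pairs of opposite edges of $F$, the alternating sign gives
\begin{equation}\label{eq:curl}
 (\delta c)_F=\pm(a_{e_1}+a_{e_2}-a_{e_3}-a_{e_4}).
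\end{equation}
A unit square is \emph{tight} if it is a face of a split cube or of a cube in $\Lin$.
By parity, every square in $S$ that is not a face of a cube in $\Pl$ is tight.
Let $\mathcal{E}$ be the set of edges of the cubes in $\Lin$, and let $\J(v)=\sum_{f\subset S}\|\jump v\|_{0,f}^2$.
For finite $\eta$, \eqref{eq:norm} gives $\eta\J(v)\lesssim\A(v,v)$.

\begin{lem}\label{lem:encode}
\begin{enumerate}
\item[(a)] For every $v\in V_h$,
\[
 \sum_{e\in\mathcal{E}}c_e(v)^2+\sum_{F\text{ tight}}(\delta c(v))_F^2\lesssim\J(v).
\]
\item[(b)] If $c$ vanishes on $\mathcal{E}$, there is $v\in V_h$, vanishing outside $S$, such that $c(v)=c$ and
\[
 \|\nabla_hv\|_0^2\lesssim\sum_ec_e^2,\qquad \J(v)\lesssim\sum_{F\text{ tight}}(\delta c)_F^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Each term is the square of a linear functional that involves only a bounded number of unit cubes, and there are finitely many local configurations.
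By finite dimensionality, it suffices to show that each functional vanishes when $v$ is continuous on the nearby cubes.
This is clear for $e\in\mathcal{E}$, and hence for the faces of cubes in $\Lin$.

Consider the face $F=\{x_1=1\}$ of a split cube, in local coordinates.
The element $[0,1]\times[-1,0]\times[0,1]$ shares part of its face $\{x_2=0\}$ with the element $[0,\frac12]^3$ of degree one.
Its trace is therefore bilinear on the whole of that face.
In particular, $v$ is affine on the segment $\{1\}\times\{0\}\times[0,1]$.
On the other side of $F$ there is a single element, so $v$ is affine on the entire midline $\{1\}\times\{0\}\times[-1,1]$.
By symmetry it is affine on the other midline of $F$ too.
Computing the value at the center of $F$ along each midline gives $a_{e_1}+a_{e_2}=a_{e_3}+a_{e_4}$, so $(\delta c)_F=0$ by \eqref{eq:curl}.
The faces $\{x_2=1\}$ and $\{x_3=1\}$ are treated in the same way.
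The three opposite faces are treated using $-[0,\frac12]^3$.

(b) Let $a_e=(-1)^{y_1+y_2+y_3}c_e$.
Let $q$ be the continuous function, triquadratic on each unit cube, with the following nodal values.
It is zero at the lattice points and equals $a_e$ at the midpoint of $e$.
At the center of a square or a cube, it equals the mean of $a_e$ over the edges of that square or cube.
Then $q=0$ on the cubes in $\Lin$.

Put $v=q$ everywhere in $S$ except on the children $\pm[0,1]^3$ of the split cubes.
On $[0,1]^3$, let $v$ be the continuous piecewise triquadratic function on the eight subcubes that has the same Lagrange nodal values as $q$, except at the nodes in $[0,\frac12]^3$.
At those nodes, use the trilinear interpolant of $q$ at the corners of $[0,\frac12]^3$.
Proceed in the same way on $-[0,1]^3$.
Then $v\in V_h$, $c(v)=c$, and the gradient bound holds.

Jumps can occur only inside split cubes, where they depend linearly on the twelve values $c_e$.
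It remains to show that they vanish if $\delta c=0$ on all six faces.
In that case \eqref{eq:curl} shows that the value of $q$ at each face center is the mean over either pair of opposite edges.
It also shows that the sum of $a_e$ over four parallel edges is the same for all three directions.
The nine nodal values of $q$ on each midplane $\{x_i=0\}$ are therefore those of a bilinear function, and $q$ is bilinear there.
So the trilinear interpolant agrees with $q$ on the three faces of $[0,\frac12]^3$ that lie on $\partial[0,1]^3$.
Hence $v=q$ on $\partial[0,1]^3$, and likewise for the opposite child.
\end{proof}

\subsection{Local subspace corrections}

The first result allows an exact solve on the whole conforming subspace, as in \cite{ASVZ,PK}, together with an arbitrary additional coarse space $W$.

\begin{thm}\label{thm:local}
For each $L$ there is a 2-irregular mesh with degrees one and two that has the following property.
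Let $V_h=V_C+W+\sum_iW_i$, where the functions of each $W_i$ are supported in a set of diameter at most $R\ge1$, and at most $\theta$ of the spaces $W_i$ are nonzero on any given element.
Then, for $\eta_0\le\eta<\infty$, the subspace correction preconditioner with exact solves satisfies
\[
 \cond(BA)\gtrsim\frac1{\theta R^2}\min\Big\{\eta,\ \frac N{1+\dim W}\Big\}.
\]
\end{thm}
\begin{proof}
Take $\Pl=\emptyset$.
Let $\Lin$ contain all unit cubes except those in the layer $1\le x_3\le2$ that do not touch $\partial S$.
All squares are tight.
The edges outside $\mathcal{E}$ are the vertical edges of this layer above the points of $\{2,\dots,L-2\}^2$.
Let $g(v)$ be the grid function formed by the values $c_e(v)$ on these edges, extended by zero to $\mathbb{Z}^2$.
Write $|g|$ for its Euclidean norm and $|\nabla g|$ for the Euclidean norm of its nearest-neighbor differences.

Lemma~\ref{lem:encode}(a) gives $\eta|\nabla g(v)|^2\lesssim\A(v,v)$, and $g(v)=0$ for $v\in V_C$.
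For $v\in W_i$, the discrete Friedrichs inequality then gives $\A(v,v)\gtrsim\eta R^{-2}|g(v)|^2$.

Let $k=\dim W$.
We may assume $k<(L-3)^2$, since otherwise the claimed bound is trivial.
The $(k+1)$st eigenvalue of the discrete Dirichlet Laplacian on the grid is $\mathcal{O}((k+1)/L^2)$.
So there is a grid function $g$, orthogonal to $g(W)$, with $|g|=1$ and $|\nabla g|^2\lesssim(k+1)/L^2$.
By Lemma~\ref{lem:encode}(b), there is $u\in V_h$ with $g(u)=g$ and
\[
 \A(u,u)\lesssim1+\eta(k+1)/L^2 .
\]
For any decomposition $u=u_C+w+\sum_iu_i$, the overlap assumption gives
\[
 1=\sum_i\big(g(u_i),g\big)\le\theta^{1/2}\Big(\sum_i|g(u_i)|^2\Big)^{1/2}.
\]
By Lemma~\ref{lem:inf}, $\langle B^{-1}u,u\rangle\gtrsim\eta/(\theta R^2)$.
Thus $\lambda_{\min}(BA)\lesssim\theta R^2(\eta^{-1}+(k+1)/L^2)$.
Since $BA$ is a sum of $\A$-orthogonal projections, $\lambda_{\max}(BA)\ge1$.
\end{proof}

\subsection{Arbitrary preconditioners}

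In the last proof the penalty term conceals a two-dimensional Laplacian, which could be handled by an additional multigrid cycle.
We now show that it can conceal any matrix.

\begin{thm}\label{thm:dense}
Let $M\in\{0,1\}^{n\times n}$.
In $\mathcal{O}(n^2)$ operations one can construct a 2-irregular mesh with degrees one and two and $N=\mathcal{O}(n^2)$, together with linear functionals $\xi_1,\dots,\xi_n$ on $V_h$ that each involve $\mathcal{O}(1)$ unknowns, such that the following holds.
Suppose that $M\zeta=0$ and $\zeta_n=1$.
Let $\eta_0\le\eta\le\infty$, and let $B:V'\to V$ be any symmetric positive definite operator.
Put
\[
 w=B\xi_n,\qquad \tilde\zeta_j=\xi_j(w)/\xi_n(w).
\]
Then $\tilde\zeta_n=1$ and
\[
 \|M\tilde\zeta\|_\infty\lesssim n^4\Big(\frac{\cond(BA)}\eta\Big)^{1/2}\|\zeta\|_\infty .
\]
In particular, $M\tilde\zeta=0$ if $\eta=\infty$.
\end{thm}
\begin{proof}
Let $L$ be the least power of two with $L\ge\max\{32,4n+4\}$.
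Row $i$ of $M$ is represented by the bar
\[
 [4i,4i+1]\times[0,L]\times[4,5].
\]
Let $\Lin$ consist of the cubes in these bars and the cubes touching $\partial S$.
Column $j$ is represented by the comb-shaped set
\[
 C_j=\big([3,4n+1]\times[7,9]\big)\ \cup\bigcup_{i:\,M_{ij}=1}\big([4i-1,4i+1]\times[4,7]\big)
\]
in the $(x_1,x_3)$ plane.
Let $\Pl$ consist, for each $j$, of the cubes in the layer $4j\le x_2\le4j+1$ whose projection onto this plane has corners both inside and outside $C_j$.
The four corners of the projection of bar $i$ are all in $C_j$ if $M_{ij}=1$, and all outside if $M_{ij}=0$.
Hence $\Pl$ is disjoint from $\Lin$.

Let $Y_j=[4j-2,4j+2]$.
We orient all rectangles in planes $\{x_1=\text{const}\}$ so that the upper side runs in the positive $x_2$ direction.
The \emph{flux} through a rectangle is the sum of $\delta c(v)$ over its squares, and it equals the circulation of $c(v)$ around the boundary.
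Define $\xi_j(v)$ as the flux through $\{4\}\times Y_j\times[1,8]$.

\emph{Step 1. For all $v\in V_h$,}
\begin{equation}\label{eq:sound}
 \|M\xi(v)\|_\infty\lesssim n^2\J(v)^{1/2}.
\end{equation}
Fix $i$ and $j$.
The total flux out of the box $[4,4i]\times Y_j\times[1,8]$ is zero.
No square on the four sides of this box that are parallel to the $x_1$ axis is a face of a cube in $\Pl$, so these squares are tight.
Up to a sum of $\mathcal{O}(n)$ terms $(\delta c(v))_F$ with $F$ tight, the flux through $\{4i\}\times Y_j\times[1,8]$ therefore equals $\xi_j(v)$.
If $M_{ij}=1$, the upper part $\{4i\}\times Y_j\times[5,8]$ of this rectangle consists of tight squares.
If $M_{ij}=0$, the lower part $\{4i\}\times Y_j\times[1,5]$ does.
In both cases the flux through the lower part is $M_{ij}\xi_j(v)$, up to $\mathcal{O}(n)$ tight terms.

Now sum over $j$.
The remaining squares of the rectangle $\{4i\}\times[1,L-1]\times[1,5]$ are tight, so the flux through it is $(M\xi(v))_i$, up to $\mathcal{O}(n^2)$ tight terms.
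All edges on the boundary of this rectangle belong to $\mathcal{E}$.
So $(M\xi(v))_i$ is a sum of $\mathcal{O}(n^2)$ terms, each of which is $\mathcal{O}(\J(v)^{1/2})$ by Lemma~\ref{lem:encode}(a).

\emph{Step 2. There is $v\in V_C$ with}
\begin{equation}\label{eq:complete}
 \xi(v)=\zeta,\qquad\A(v,v)\lesssim n^4\|\zeta\|_\infty^2 .
\end{equation}
Let $c^j$ equal one on the edges from $(x_1,4j,x_3)$ to $(x_1,4j+1,x_3)$ with $(x_1,x_3)\in C_j$, and zero on all other edges.
If $(\delta c^j)_F\ne0$, then both cubes adjacent to $F$ belong to $\Pl$, so $F$ is not tight.
At the lattice points $y$ of bar $i$, put
\[
 \phi(y)=\sum_{j:\,4j<y_2}M_{ij}\zeta_j ,
\]
and put $\phi=0$ at all other lattice points.
Since $M\zeta=0$, $\phi$ vanishes at both ends of each bar, and hence on all cubes touching $\partial S$.
Let $c=\sum_j\zeta_jc^j-\delta\phi$.
On the edges of the bars the two terms cancel, and on the cubes touching $\partial S$ both are zero.
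Thus $c$ vanishes on $\mathcal{E}$, and $\delta c=\sum_j\zeta_j\delta c^j$ vanishes on tight squares.

Lemma~\ref{lem:encode}(b) gives $v\in V_C$ with $c(v)=c$.
There are $\mathcal{O}(n^2)$ edges and $|c_e|\lesssim n\|\zeta\|_\infty$, which gives the energy bound.
The circulation of $c$ around $\{4\}\times Y_j\times[1,8]$ receives only the contribution $\zeta_j$, from one edge of the upper side.
So $\xi_j(v)=\zeta_j$.

\emph{Step 3.}
Let $K=\cond(BA)$.
Scaling $B$ does not change $\tilde\zeta$, so we may assume $A^{-1}\le B\le KA^{-1}$.
Then $BAB\le KB$, that is, $\A(w,w)\le K\xi_n(w)$.
With $v$ from Step 2,
\[
 \xi_n(w)\ge\xi_n(A^{-1}\xi_n)\ge\frac{\xi_n(v)^2}{\A(v,v)}=\frac1{\A(v,v)}>0 .
\]
Hence $\tilde w=w/\xi_n(w)$ satisfies $\A(\tilde w,\tilde w)\le K\A(v,v)$.
By \eqref{eq:complete}, $\J(\tilde w)\lesssim(K/\eta)\,n^4\|\zeta\|_\infty^2$.
This also holds for $\eta=\infty$, where $\J(\tilde w)=0$.
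Since $\tilde\zeta=\xi(\tilde w)$, the result follows from \eqref{eq:sound}.
\end{proof}

\begin{rem}
A nonsingular zero-one system $M'x=b$ is put in the above form by appending $b$ as a last column and adding a zero row.
Integer entries with $k$ bits are handled by introducing unknowns for the multiples $\pm2^tx_j$, which replaces $n$ by $\mathcal{O}(kn)$.

Suppose that, on these meshes, a preconditioner with $\cond(BA)\le\eta^{1-\varepsilon}N^{\mathcal{O}(1)}$ for some fixed $\varepsilon>0$ could be set up and applied in $N^{1+o(1)}(\log\eta)^{\mathcal{O}(1)}$ operations.
Taking $\eta$ to be a large power of $n$, we could then solve all such dense systems with polynomially bounded condition number, to inverse polynomial accuracy, in $n^{2+o(1)}$ operations.
No such algorithm is known; see \cite{DNR}.
The same conclusion would follow from a nearly linear time solver for the conforming problem.
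Theorem~\ref{thm:dense} is thus a reduction, whereas Theorem~\ref{thm:local} is an unconditional lower bound.
\end{rem}

\begin{rem}
Let $M$ encode the equations $\zeta_j+\zeta_{j+1}=0$, $j<n$.
By \eqref{eq:sound} and \eqref{eq:complete}, $\xi_n$ is nonzero on $V_C$, and $\xi_n(v)=\pm\xi_1(v)$ for all $v\in V_C$.
For large $n$, every basis of $V_C$ therefore contains a function whose support has diameter comparable to that of $\Omega$.
This also shows that the constraint elimination in \cite{Qin} cannot always be carried out locally.
\end{rem}

\section{Conclusions}
\label{sec:concl}

For three-dimensional $hp$ discretizations with locally comparable degrees, the usual 2:1 balance condition is the threshold for uniform preconditioning.
Under it, vertex patches and a lowest-order multilevel correction are uniform in the mesh size, the degrees and the penalty, and they cost no more to apply than the operator itself.
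If one more level of irregularity is allowed, local decompositions fail, and both the conforming and the strongly penalized problems contain general dense linear algebra.

Three questions remain.
The constant in Theorem~\ref{thm:main} depends on $\rho$, and we do not know whether this dependence is necessary.
We have made no attempt to optimize that constant, and the patch setup costs $\mathcal{O}(p^6)$ operations, so cheaper local solvers would be of practical interest.
Finally, meshes that are balanced across faces but not across edges lie between our two cases and are covered by neither result.

\end{document}
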